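\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\newcommand{\e}{\varepsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\oep}{\omega_\varepsilon}
\newcommand{\ocan}{\omega_{\rm can}}
\newcommand{\osrf}{\omega_{\rm SRF}}
\newcommand{\owp}{\omega_{\rm WP}}
\newcommand{\pcan}{\varphi_{\rm can}}
\newcommand{\mcan}{\mu_{\rm can}}
\newcommand{\dcan}{d_{\rm can}}
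\newcommand{\Dcan}{\Delta_{\rm can}}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}

\title[Rate of convergence of cscK metrics]{The rate of convergence of constant scalar curvature K\"ahler metrics near the canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact K\"ahler manifold with semi-ample canonical bundle, the cscK metrics $\oep\in2\pi c_1(K_X)+\e[\omega]$ converge to the twisted K\"ahler--Einstein metric $\ocan$ of the canonical model, by work of Fong--Liu and Jian--Shi. We find the sharp local rate of this convergence, with no assumption on the singular fibers. Away from these fibers, $\oep=f^*\ocan+\e\,\Xi+O(\e^{1+\gamma})$ in every $C^k$ norm, where $\Xi$ is an explicit semi-Ricci-flat form and $\gamma>0$ depends only on the dimension. We also show that the Gromov--Hausdorff distance to the limit is $O(\e^\gamma)$.
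\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(X,\omega)$ is a connected compact K\"ahler $n$-fold such that $K_X$ is semi-ample. For small $\e>0$, a theorem of Jian--Shi--Song \cite{JSS} provides a unique cscK metric $\oep$ in $2\pi c_1(K_X)+\e[\omega]$. Their conjecture that $\oep$ converges to the twisted K\"ahler--Einstein metric of the canonical model is now a theorem. W.~Liu \cite{Liu} proved local smooth convergence for manifolds of general type, and Guo--Jian--Shi--Song \cite{GJSS} proved precompactness in general. Fong--Liu \cite{FL} established Gromov--Hausdorff convergence and local $C^0$ convergence, and Jian--Shi \cite{JS} improved the latter to smooth convergence.

In the presence of singular fibers these results give no rate. Jian--Shi expand $\oep$ locally in terms of its own base part, which is only shown to be $\ocan+o(1)$ \cite[Theorem B]{JS}. They obtain an expansion with coefficients independent of $\e$ when the fibration is a submersion onto a smooth base \cite[Theorem C]{JS}; compare Fine \cite{Fine}. The difficulty is that the base part is determined by a global problem, to which the singular fibers contribute. Hein--Tosatti \cite[\S1.3]{HT} point out the same lack of a rate for collapsing Ricci-flat metrics.

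To state the result, write $f:X\to Y\subset\mathbb{CP}^N$ for the Iitaka fibration, and put $m=\dim Y$ and $d=n-m$. We assume $m>0$, since otherwise $\oep$ is $\e$ times a fixed Ricci-flat metric. Let $D\subset Y$ consist of the singular points of $Y$ and the critical values of $f$, and put $Y^\circ=Y\setminus D$ and $X^\circ=f^{-1}(Y^\circ)$. The Song--Tian metric \cite{ST} on $Y^\circ$ solves $\Ric(\ocan)=-\ocan+\owp$, where $\owp\ge0$ is the Weil--Petersson form. Its metric completion is denoted by $(Y,\dcan)$. Finally, $\osrf=\omega+\ddc\rho$ is a form on $X^\circ$ whose restriction to each fiber $X_y$ is a Ricci-flat metric.

\begin{theorem}\label{thm:main}
There are $\gamma=\gamma(n)>0$ and a smooth form $\Xi=\osrf+f^*\ddc\psi$ on $X^\circ$, independent of $\e$, such that $\tr_{\ocan}f_*(\Xi^{d+1})$ is a positive constant and the following hold for all small $\e>0$.
\begin{enumerate}
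\item For every $K\Subset X^\circ$ and $k\ge0$,
\[
\|\oep-f^*\ocan-\e\,\Xi\|_{C^k(K,\omega)}+\|\Ric(\oep)+f^*\ocan\|_{C^k(K,\omega)}\le C_{K,k}\,\e^{1+\gamma}.
\]
\item For every $K\Subset X^\circ$,
\[
\sup_K\,\bigl|\oep-(f^*\ocan+\e\osrf)\bigr|_{f^*\ocan+\e\omega}\le C_K\,\e .
\]
\item $d_{\rm GH}\bigl((X,d_{\oep}),(Y,\dcan)\bigr)\le C\e^\gamma$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) are quantitative forms of the two assertions of \cite[Theorem 1.1]{FL}. Part (1) extends the first-order term of \cite[Theorem C]{JS} to arbitrary fibrations. The function $\psi$ is given in \eqref{eq:psi} by the Green operator of $(Y,\dcan)$, with no source term on $D$. The corresponding expansion of the potential holds in $L^1$ on all of $X$ (Proposition \ref{prop:expansion}).

The local rate is optimal. Since $\Xi$ vanishes nowhere, $\oep-f^*\ocan$ has size exactly $\e$ in every local $C^k$ norm. By (1), the bound in (2) cannot be improved unless $\Xi=\osrf$. This equality fails, for instance, when $X$ is the product of a canonically polarized manifold and a torus, and $\omega=\osrf$ is a product metric whose base factor has nonconstant trace with respect to $\ocan$. On the other hand, we do not determine the best exponent $\gamma$ in (1) or in (3).

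\textbf{Main ideas of the proof}. Put $L=|\log\e|$. We construct a K\"ahler metric $\hat\omega$ on all of $X^\circ$, cohomologous to $\oep$ with bounded potential, whose normalized volume form is within $O(\e L)$ of the limiting one. The form $\osrf$ need not be semipositive. However, Braun--Choi--Schumacher \cite{BCS} showed that adding a multiple of $\owp$ makes it so, the multiple being controlled by the Green function of the fiber. We prove that this multiple grows at most logarithmically near $D$. This rests on Skoda and diameter estimates for the fibers, which are due to Y.~Li \cite{Li} and Li--Tosatti \cite{LT} for polarized families over a curve; see also Cao \cite{Cao} for K\"ahler families over a disc. The proof given here works over a singular base of any dimension.

Write $\oep=\hat\omega+\ddc w$. A duality argument shows that the volume forms of $\oep$ and $\hat\omega$ differ by $O(\e L)$. We deduce that $\ddc w$ is $O(\sqrt{\e L})$ in $L^2$, and that $\nabla w$ is smaller by a power of $\e$. The nonlinear terms in the cscK system contain $\ddc w$ twice. When they are tested against a Lipschitz function, one integration by parts shows that they are $O(\e^{1+\gamma})$. This removes the logarithm and leaves linear equations on the base. The same comparison, combined with the Lipschitz approximation method of Fong--Liu, gives (3).

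\section{Basic facts}

We write $\ddc=\sqrt{-1}\partial\bar\partial$ and $du\wedge d^cv=\operatorname{Re}(\sqrt{-1}\partial u\wedge\bar\partial v)$. For a metric $\eta$, put $\Delta_\eta=\tr_\eta\ddc$ and $\langle\nabla u,\nabla v\rangle_\eta=\tr_\eta(du\wedge d^cv)$. Distances are multiplied by a universal factor so that $\Lip(u)=\sup|\nabla u|$. We abbreviate $\Delta=\Delta_{\oep}$ and $\Dcan=\Delta_{\ocan}$, and identify functions and forms on $Y^\circ$ with their pullbacks. Constants $C,c>0$ are independent of $\e$ and of $y\in Y^\circ$. The exponent $\gamma\in(0,1)$ depends only on $n$. It may decrease from line to line, in particular to absorb powers of $L=|\log\e|$.

Let $\chi_Y$ be the multiple of the Fubini--Study form for which $\chi=f^*\chi_Y\in2\pi c_1(K_X)$. Let $\Omega$ be the smooth probability volume form with $\Ric(\Omega)=-\chi$. Put $\omega_y=\omega|_{X_y}$, $V_F=\int_{X_y}\omega^d$ and $V_Y=\int_Y\chi_Y^m$. By \cite{ST},
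\[
\sigma:=f^*\ocan=\chi+\ddc\pcan,\qquad
\mcan:=e^{\pcan}\Omega=\frac{\sigma^m\wedge\osrf^d}{V_FV_Y},
\]
where $\pcan$ is bounded and $\chi$-psh on $X$, and smooth on $X^\circ$. Put $\nu=f_*\mcan=\ocan^m/V_Y$. The mean and variance on $X_y$ with respect to $\mu_y=\osrf^d/V_F$ are denoted by $\E$ and $\Var$.

For a smooth function $v$ on $X^\circ$, put
\[
E_y(v)=\frac1{(d+1)V_F}\sum_{j=0}^d\int_{X_y}v\,(\omega+\ddc v)^j\wedge\omega^{d-j},\qquad
\theta=\frac{f_*(\omega^{d+1})}{(d+1)V_F}\ge0 .
\]
Since $f_*$ commutes with $\ddc$,
\begin{equation}\label{eq:push}
f_*(\omega+\ddc v)^{d+1}=(d+1)V_F\bigl(\theta+\ddc E_y(v)\bigr).
\end{equation}
We normalize $\rho$ by $E_y(\rho)=0$. Another normalization changes $\osrf$ by a fixed smooth form from $Y^\circ$, which does not affect Theorem \ref{thm:main}. If $d=0$, then $V_F=1$ and $\rho=0$.

Put $a=\int_{Y^\circ}\tr_{\ocan}\theta\,d\nu>0$. The volume and the scalar curvature of $\oep$ are
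\[
V_\e=\binom nd\e^dV_FV_Y\,b_\e,\quad b_\e=1+a\e+O(\e^2),\qquad \underline R=-m+O(\e).
\]
Write $\oep=\chi+\e\omega+\ddc\varphi_\e$ and $\mu=\oep^n/V_\e=e^F\Omega=e^U\mcan$. Then
\begin{equation}\label{eq:csck}
\Ric(\oep)=-\chi-\ddc F=-\sigma-\ddc U,\qquad \Delta U=-\underline R-\tr_{\oep}\sigma .
\end{equation}

\begin{theorem}[{\cite[Theorems 1.1 and 2.1]{GJSS}, \cite[Theorem 2.1]{GPSS}, \cite[Lemmas 3.2 and 3.3]{FL}}]\label{thm:known}
For small $\e$,
\[
\osc\varphi_\e+\|F\|_\infty+\diam(X,\oep)\le C,\qquad \tr_{\oep}\chi+|\nabla F|_{\oep}\le C.
\]
There is $q=q(n)>1$ such that
\[
\Bigl\|u-\int u\,d\mu\Bigr\|_{L^{2q}(\mu)}^2\le C\int|\nabla u|_{\oep}^2d\mu .
\]
Consequently, balls of radius $r\le1$ have $\mu$-measure at least $cr^{2q/(q-1)}$.
\end{theorem}

In particular, $\mu$, $\mcan$ and $\Omega$ are uniformly equivalent. We always normalize $\varphi_\e$ so that it is uniformly bounded.

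\begin{theorem}[{Jian--Shi \cite[Theorems A and B]{JS}}]\label{thm:JS}
For $K\Subset X^\circ$ and $k\ge0$, the functions $\varphi_\e$ and $F$ are bounded in $C^k(K,\omega)$. Moreover, $\|u-\E u\|_{C^k(K,\omega)}\le C_{K,k}\e^2$ for $u=\varphi_\e-\e\rho$ and for $u=F$.
\end{theorem}

This is stated in \cite{JS} for $d>0$. For $d=0$ the second assertion is trivial, and the first follows from \cite[Theorem 1.1(1)]{FL} and the interior estimates of \cite[Section 6]{CC}; see also \cite{Liu}. Theorem \ref{thm:JS} is used only at the end of Section \ref{sec:expansion}.

\begin{theorem}[{Sz\'ekelyhidi \cite[Theorem 15]{Sz}; see \cite[Theorem 2.1]{FL}}]\label{thm:RCD}
The space $(Y,\dcan,\nu)$ is a compact $\operatorname{RCD}(-1,2m)$ space.
\end{theorem}

We use the following standard consequences; see \cite{AGS,JLZ} and \cite[Section 8]{FL}. The base satisfies a Sobolev inequality, and its balls of radius $r\le1$ have measure at least $cr^{2m}$. For $0<t\le1$, its heat semigroup satisfies
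\begin{equation}\label{eq:heat}
|\nabla P_tu|^2\le e^{Ct}P_t|\nabla u|^2,\qquad \|P_t\|_{L^1\to L^\infty}\le Ct^{-m}.
\end{equation}
Let $\mathsf G$ be the inverse of $\Dcan$ on functions of mean zero. For $h=(1-\Dcan)^{-1}\zeta$ or $h=\mathsf G\zeta$,
\begin{equation}\label{eq:baselip}
\|h\|_\infty+\|\nabla h\|_\infty\le C\|\zeta\|_\infty .
\end{equation}
By symmetry, $\mathsf G$ extends to integrable functions of mean zero. We define
\begin{equation}\label{eq:psi}
\psi=\mathsf G(a-\tr_{\ocan}\theta),\qquad \Xi=\osrf+\ddc\psi .
\end{equation}
Elliptic regularity shows that $\psi$ is smooth on $Y^\circ$. By \eqref{eq:push}, $\tr_{\ocan}f_*(\Xi^{d+1})=(d+1)V_Fa$.

To measure the distance to $D$, take homogeneous polynomials $s_j$ of the same degree whose common zero set in $Y$ is $D$. Scale them so that
\[
T:=-\log\sum_j|s_j|^2_{FS}\ge1 .
\]
Then $-T$ is $C\chi$-psh, so $\int e^{cT}d\mcan\le C$.

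The closed semipositive forms that we multiply below are smooth on $X^\circ$ and have bounded local potentials on $X$. Their products do not charge $X\setminus X^\circ$, so their integrals over $X^\circ$ are intersection numbers. The function $\max(-T,-2j)$ is $C\chi$-psh with oscillation at most $2j$. Hence the cut-offs $\min\{1,(2-T/j)_+\}$ have energy $O(1/j)$ with respect to any such product of degree $n-1$. We may therefore integrate by parts on $X^\circ$, and on $Y^\circ$, with bounded functions of finite energy. The same cut-offs show that a bounded function has finite energy if its Laplacian is integrable or bounded below.

On both $(X,\oep,\mu)$ and $(Y,\ocan,\nu)$, for $u$ bounded above, we have
\begin{equation}\label{eq:moser}
\text{Laplacian of }u\ge-C,\quad\|u_+\|_{L^2}\le1\quad\Longrightarrow\quad\sup u\le C\|u_+\|_{L^2}^\gamma .
\end{equation}
Indeed, Moser iteration for $(u-t)_+$ gives $\sup u\le t+C\|u_+\|_{L^2}+C\|1_{\{u>t\}}\|_{L^p}$, with $p$ depending only on $n$. Now take $t=\|u_+\|_{L^2}^{1/2}$ and use Chebyshev's inequality.

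The next lemma is a variant of two gradient estimates in \cite[Section 8]{FL}. The only change is that no bound on $\nabla\Delta H$ is assumed.

\begin{lemma}\label{lem:gradient}
If $|H|+|\Delta H|\le1$ on $X$, then $|\nabla H|_{\oep}\le C$. For every $s\ge0$, the function $z=(|\nabla H|_{\oep}^2-s)_+$ satisfies $\|z\|_\infty\le C\|z\|_{L^1(\mu)}^\gamma$.
\end{lemma}

\begin{proof}
By approximation we may assume that $H$ is smooth. All norms and integrals refer to $\oep$ and $\mu$. Put $v=|\nabla H|^2$, so that $\int v\le1$. The Bochner formula and \eqref{eq:csck} give
\[
\Delta v\ge|H_{ij}|^2+2\langle\nabla\Delta H,\nabla H\rangle-Cv-F_{i\bar j}H_jH_{\bar i}.
\]
Let $\phi\ge0$ be a test function. Integrating by parts and using $|\nabla F|+|\Delta H|\le C$,
\begin{align*}
\Bigl|\int\phi\langle\nabla\Delta H,\nabla H\rangle\Bigr|&\le\int\bigl(\phi+\sqrt v\,|\nabla\phi|\bigr),\\
\Bigl|\int\phi F_{i\bar j}H_jH_{\bar i}\Bigr|&\le C\int\bigl(v|\nabla\phi|+\phi\sqrt v\,(1+|H_{ij}|)\bigr).
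\end{align*}
After absorbing $|H_{ij}|$, we obtain
\[
\int\langle\nabla\phi,\nabla v\rangle\le C\int(1+v)(\phi+|\nabla\phi|).
\]
With $\phi=(1+v)^{p-1}$ and $p\ge2$, this gives $\int|\nabla(1+v)^{p/2}|^2\le Cp^2\int(1+v)^p$. Moser iteration yields $\|1+v\|_\infty\le C\|1+v\|_{L^1}\le C$.

Now take $\phi=z^{p-1}$ with $p\ge3$. As $v$ is bounded, the Sobolev inequality gives $\|z\|_{L^{pq}}^p\le Cp^2\|z\|_{L^{p-2}}^{p-2}$. Iteration along $p_0=1$, $p_{j+1}=q(p_j+2)$ proves the second assertion with exponent $(q-1)/(3q-1)$.
\end{proof}

\section{Logarithmic estimates on the fibers}

In this section $d>0$. The function $J=\chi^m\wedge\omega^d/\omega^n$ does not vanish on $X^\circ$. It is locally comparable to the sum of the squared moduli of the $m\times m$ minors of $df$. The Nullstellensatz therefore gives $e^{-CT}\le J\le C$. It follows that
\begin{equation}\label{eq:density}
\mu_y\le e^{CT}\omega_y^d,\qquad C^{-1}\le\mathcal F:=\frac{f_*\Omega}{\chi_Y^m}\le e^{CT}.
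\end{equation}

\begin{lemma}\label{lem:skoda}
Let $y\in Y^\circ$, and let $\lambda$ be either $\mu_y$ or $\omega_y^d/V_F$. Every $v\in\PSH(X_y,\omega_y)$ satisfies
\[
\int_{X_y}\exp\Bigl(\frac{c\,(\sup v-v)}{T(y)}\Bigr)d\lambda\le C .
\]
\end{lemma}

\begin{proof}
Put $Z=X_y$ and $T=T(y)$. Volumes and gradients refer to $\omega_y$. By regularization we may assume that $v$ is smooth. We also assume that $0$ is a median of $v$.

\emph{Step 1: a crude Poincar\'e inequality.} At any $x\in Z$, some $m$ affine coordinates of $f$ have a Jacobian of size at least $e^{-CT}$. By the implicit function theorem, $Z$ is a graph of small slope in a ball of radius $r=e^{-CT}$ about $x$. Since $\vol(Z)=V_F$, it is covered by $Cr^{-2d}$ much smaller concentric balls, of radius comparable to $r$. As $Z$ is connected, chaining the Poincar\'e inequalities of these graphs gives
\begin{equation}\label{eq:crude}
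\int_Z\zeta\le e^{CT}\int_Z|\nabla\zeta|
\end{equation}
for every Lipschitz $\zeta\ge0$ that vanishes on at least half of the volume.

\emph{Step 2: a mean value inequality.} Let $S\ge0$ be a closed $(1,1)$-form on $Z$ cohomologous to $C\omega_y$. For a small fixed $r_0$, and with balls taken in $(X,\omega)$, put
\[
\mathcal R(x)=\int_0^{r_0}s^{1-2d}\Bigl(\int_{Z\cap B(x,s)}S\wedge\omega^{d-1}\Bigr)ds .
\]
In a coordinate chart of $X$, the submanifold $Z$ is minimal for the Euclidean metric. The mean value inequality for minimal submanifolds \cite[Chapter 1, \S3]{CM} shows that, if $\tau\ge0$ and $\ddc\tau\ge-S/M$ on $Z$, then
\begin{equation}\label{eq:mean}
\tau(x)\le C\int_Z\tau+\frac CM\mathcal R(x).
\end{equation}
Lelong's monotonicity formula \cite[Chapter III]{De}, applied to $[Z]$ and $S\wedge[Z]$, gives
\[
\vol(Z\cap B(x,s))\le Cs^{2d},\qquad\int_{Z\cap B(x,s)}S\wedge\omega^{d-1}\le Cs^{2d-2}.
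\]
Thus the range $s\ge\delta$ contributes at most $C\log(r_0/\delta)$ to $\mathcal R$. By Fubini's theorem, the range $s\le\delta$ contributes a function of $L^1$ norm at most $C\delta^2$. Chebyshev's inequality now gives
\begin{equation}\label{eq:riesz}
\vol\{\mathcal R\ge s\}\le Ce^{-cs}\qquad(s>0).
\end{equation}

\emph{Step 3: a band of exponentially small volume.} Let $M\ge1$, and let $j_0$ be a large uniform integer. Among the disjoint bands $\{|v-3jM|\le M\}$, $1\le j\le j_0$, one has volume at most $V_F/j_0$. Let $t=3jM$ be its center.

Fix a smooth function $0\le\eta\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Fix also a smooth nondecreasing function $\kappa$ with bounded derivative and $\kappa''\ge|\eta''|$. Both $\kappa$ and $\kappa+\eta$ are convex and nondecreasing. Hence
\[
\tau=\eta\Bigl(\frac{v-t}M\Bigr),\qquad S=C\omega_y+M\ddc\kappa\Bigl(\frac{v-t}M\Bigr)
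\]
satisfy $S\ge0$ and $\ddc\tau\ge-S/M$. For $j_0$ large, the first term on the right of \eqref{eq:mean} is at most $1/2$. So $\mathcal R\ge cM$ wherever $\tau=1$, and \eqref{eq:riesz} gives
\[
\vol\{|v-t|\le M/2\}\le Ce^{-cM}.
\]

\emph{Step 4: conclusion.} Let $\zeta$ be the function of $v$ that is $0$ for $v\le t-M/2$, is $1$ for $v\ge t+M/2$, and is affine in between. Then
\[
M\int_Zd\zeta\wedge d^c\zeta\wedge\omega^{d-1}=-\int_Z\zeta\,\ddc v\wedge\omega^{d-1}\le V_F .
\]
By Step 3 and Cauchy--Schwarz, $\int|\nabla\zeta|\le Ce^{-cM}$. Then \eqref{eq:crude} gives $\vol\{v\ge(3j_0+1)M\}\le e^{CT-cM}$. The same argument applies to bands below $0$, with $1-\zeta$ in place of $\zeta$ in \eqref{eq:crude}. Using \eqref{eq:density}, we conclude that
\[
\lambda\{|v|>M\}\le\min\{1,e^{CT-cM}\}\qquad(M>0).
\]
In particular, $\int e^{c|v|/T}d\lambda\le C$ and $\int_Zv_+\le CT$. Finally, apply \eqref{eq:mean} to a smooth convex approximation of $v_+$, with $S=\omega_y$ and $M=1$. Here $\mathcal R\le C$, so $\sup v\le CT$. The lemma follows.
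\end{proof}

Let $\Delta_y$ and $|\cdot|_y$ refer to the Ricci-flat metric $\osrf|_{X_y}$. The next proof compares a linear equation with a Monge--Amp\`ere equation, an idea used for Green function estimates by Guo--Phong--Sturm \cite{GPS} and Guedj--T\^o \cite{GT}.

\begin{proposition}\label{prop:fiber}
We have $|\rho|\le CT$ and $\diam(X_y,\osrf)^2\le CT$. Consequently, every smooth function $u$ on $X_y$ satisfies
\begin{equation}\label{eq:fiber}
\Var u\le CT\,\E|\nabla u|_y^2,\qquad \sup u-\E u\le CT\sup(-\Delta_yu).
\end{equation}
\end{proposition}

\begin{proof}
We use the uniform estimate \cite[Theorem A]{DGG}. It says that if $\int e^{c(\sup v-v)}d\lambda\le C$ for all $\eta$-psh functions $v$ on a compact K\"ahler $d$-fold, then the potential of a metric in $[\eta]$ with normalized volume form at most $2\lambda$ has oscillation bounded in terms of $c,C,d$. By Lemma \ref{lem:skoda}, this applies to $\eta=\omega_y/T$ and $\lambda=\mu_y$. Hence
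\begin{equation}\label{eq:osc}
\omega_y+\ddc v>0,\quad(\omega_y+\ddc v)^d\le2V_F\mu_y\quad\Longrightarrow\quad\osc v\le CT.
\end{equation}
As $E_y(\rho)=0$ is an average of $\rho$, we get $|\rho|\le CT$.

Let $\delta$ be the diameter of the Ricci-flat fiber and $\lambda_1$ its first eigenvalue. By \cite[Chapter III]{SY} and \cite[Theorem 3.2]{BM}, with $C=C(d)$,
\begin{equation}\label{eq:ricciflat}
C^{-1}\le\lambda_1\delta^2\le C,\qquad\sup u-\E u\le C\delta^2\sup(-\Delta_yu).
\end{equation}
Choose a first eigenfunction $\phi$ with $\|\phi\|_\infty=-\min\phi=1$. For $0<t\le1/2$, use Yau's theorem to solve $(\osrf+\ddc v)^d=(1-t\phi)\osrf^d$ on $X_y$. By \eqref{eq:osc}, $\osc v\le CT$. The arithmetic--geometric mean inequality gives $\Delta_yv\ge-t\phi-Ct^2$, that is, $\Delta_y(v-t\phi/\lambda_1)\ge-Ct^2$. Applying \eqref{eq:ricciflat} at a minimum point of $\phi$,
\[
ct\delta^2\le t/\lambda_1\le CT+Ct^2\delta^2.
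\]
A small uniform choice of $t$ gives $\delta^2\le CT$. Then \eqref{eq:fiber} follows from \eqref{eq:ricciflat}.
\end{proof}

\begin{corollary}\label{cor:fiber}
\leavevmode
\begin{enumerate}
\item If $|\nabla u|_{\oep}\le1$ on $X$, then $\Var u\le C\e T$.
\item $\osrf+CT\owp\ge0$ on $X^\circ$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) On $X_y$ we have $|\nabla u|_y^2\le\tr_{\osrf}\oep$, and the mean of the right side is $d\cdot\e$. Apply \eqref{eq:fiber}.

(2) Let $\xi\in T^{1,0}_yY^\circ$, and let $\tilde\xi$ be its lift that is $\osrf$-orthogonal to the fiber. Put $u=\osrf(\tilde\xi,\bar{\tilde\xi})$. By \cite[Section 4]{BCS},
\[
-\Delta_yu=|\bar\partial\tilde\xi|_y^2-\owp(\xi,\bar\xi).
\]
By \eqref{eq:push} and $E_y(\rho)=0$, we have $\E u=\theta(\xi,\bar\xi)\ge0$. Applying \eqref{eq:fiber} to $-u$ gives $u\ge-CT\owp(\xi,\bar\xi)$. As $\osrf$ is positive on the fiber, this proves (2).
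\end{proof}

\section{A global reference metric}

Fix $C_0$ so large that $\cG=\{T\le C_0L\}\subset X^\circ$ satisfies
\begin{equation}\label{eq:good}
\int_{X\setminus\cG}T\,d\mcan\le C\e^2 .
\end{equation}

\begin{proposition}\label{prop:Theta}
For small $\e$, there are $A\in[0,CL]$ and $\varrho\in C^\infty(X)$ with $|\varrho|\le CL^2$ such that
\[
\Theta=\omega+A\chi+\ddc\varrho
\]
is semipositive on $X$ and positive on the fibers over $Y^\circ$. On $\cG$, the function $\varrho-\rho$ is a pullback from the base.
\end{proposition}

\begin{proof}
If $d=0$, take $A=0$ and $\varrho=0$. Suppose $d>0$. The equation $\ocan^m=V_Ye^{\pcan}\mathcal F\chi_Y^m$ gives
\[
\owp=\Ric(\chi_Y)+\chi_Y-\ddc\log\mathcal F .
\]
The Gauss equation for $Y^\circ\subset\mathbb{CP}^N$ gives $\Ric(\chi_Y)\le C\chi_Y$. By \eqref{eq:density}, the function $\phi_0=-\log\mathcal F-CT$ therefore satisfies, for suitable constants,
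\[
-C_1T\le\phi_0\le-T,\qquad C_2\chi+\ddc\phi_0\ge\owp .
\]
By Corollary \ref{cor:fiber}, we can choose $A'=CL$ with $\osrf+A'\owp\ge0$ on $\{T\le8C_1C_0L\}$. Put $A=C_2A'$ and $u=\rho+A'\phi_0$. Then $\omega+A\chi+\ddc u\ge0$ on that set. Since $|\rho|\le CT$, for small $\e$ we have
\[
-2C_1A'T\le u\le-A'T/2 .
\]
Let $\varrho$ be a regularized maximum of $u$ and the constant $-3C_1A'C_0L$, which agrees with the maximum when the two differ by more than $1$. Then $\varrho=u$ on $\cG$, and $\varrho$ is constant where $T\ge7C_1C_0L$. So it extends smoothly to $X$, and $|\varrho|\le CL^2$. At each point, $\Theta$ dominates a convex combination of $\omega+A\chi+\ddc u$ and $\omega+A\chi$. This gives the positivity assertions.
\end{proof}

Put $\sigma'=(1-\e A)\sigma$. Our reference metric on $X^\circ$ is
\[
\hat\omega=\sigma'+\e\Theta=\chi+\e\omega+\ddc\hat\varphi,\qquad\hat\varphi=(1-\e A)\pcan+\e\varrho .
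\]
Define
\[
w=\varphi_\e-\hat\varphi,\qquad\beta=\ddc w=\oep-\hat\omega,\qquad\bar\omega=\tfrac12(\oep+\hat\omega),
\]
and normalize $\varphi_\e$ by $\int w\,d\mu=0$. Let $\hat\mu=\hat\omega^n/V_\e$ and $\bar\mu=\bar\omega^n/V_\e$; both are probability measures.

From now on, $|\cdot|$ without a subscript on $X^\circ$ is the norm given by $\bar\omega$, and $\|\cdot\|$ is its $L^2(\bar\mu)$ norm. The reason for using $\bar\omega$ is that $\oep$, $\hat\omega$, $\sigma$, $\e\Theta$ and $\beta$ all have bounded $\bar\omega$-norm.

Let $P$ be a product of $n$ forms, of which $d+k$ equal $\e\Theta$ and the others are among $\sigma,\oep,\hat\omega,\bar\omega$. Since $\chi^{m+1}=0$, a computation in cohomology gives
\begin{equation}\label{eq:mass}
V_\e^{-1}\int P\le C(\e L)^k .
\end{equation}
Define the positive measures
\[
\mu_\Theta=\frac{\sigma^m\wedge\Theta^d}{V_FV_Y},\qquad
\Lambda=\frac{m\,\sigma^{m-1}\wedge\Theta^{d+1}}{(d+1)V_FV_Y}.
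\]
The first is a probability measure equal to $\mcan$ on $\cG$, so $\mu_\Theta=\mcan+O(\e^2)$ in total variation. The second has mass at most $CL$. Expanding $\hat\omega^n$ and using \eqref{eq:mass}, we find that in total variation
\begin{equation}\label{eq:muhat}
\hat\mu=(1-m\e A-a\e)\mcan+\e\Lambda+O(\e^2L^2).
\end{equation}
By \eqref{eq:push},
\begin{equation}\label{eq:Lambda}
f_*\Lambda=(\tr_{\ocan}\theta+mA+\Dcan\phi_\Theta)\,\nu,\qquad\phi_\Theta:=E_y(\varrho)-A\pcan .
\end{equation}
Note that $|\phi_\Theta|\le CL^2$ and that $\Dcan\phi_\Theta$ is integrable.

\section{Estimates for the volume density and the energy}

Define $g$ on $X^\circ$ by $(\oep|_{X_y})^d=\e^dg\,(\osrf|_{X_y})^d$, so that $\E g=1$. If $d=0$, then $g=1$.

\begin{proposition}\label{prop:L1}
$\int|U|\,d\mu\le C\e L$.
\end{proposition}

\begin{proof}
The form $\sigma$ has $m$ nonzero eigenvalues with respect to $\oep$, and their product is
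\[
\binom nm\frac{\sigma^m\wedge\oep^d}{\oep^n}=\frac{ge^{-U}}{b_\e}.
\]
Using $x\ge1+\log x$ for each eigenvalue in \eqref{eq:csck}, we obtain
\begin{equation}\label{eq:Uineq}
\Delta U-U\le-\log g+C\e .
\end{equation}
Also, $\Delta U-U\le C$ everywhere.

On $\cG$, restricting the trace to the fiber directions gives $\tr_{\oep}(\e\Theta)\ge d-\log g$. On the other hand, $\Theta\ge0$ on all of $X$, and
\[
\int_X\tr_{\oep}(\e\Theta)\,d\mu=n+(1-\e A)\underline R=d+O(\e L).
\]
Together with \eqref{eq:good}, this gives
\begin{equation}\label{eq:logg}
-\int_{\cG}\log g\,d\mu\le C\e L .
\end{equation}

Solve $(1-\Delta)H=1_{\{U<0\}}$. Then $0\le H\le1$, and $|\nabla H|_{\oep}\le C$ by Lemma \ref{lem:gradient}. By \eqref{eq:good}, \eqref{eq:Uineq} and \eqref{eq:logg},
\[
\int U_-\,d\mu=\int H(\Delta U-U)\,d\mu\le C\e L+\int_{\cG}(2-H)\log g\,d\mu .
\]
Put $\phi=(2-H)e^F$. Then $\phi\ge c$ and $|\nabla\phi|_{\oep}\le C$. Apply $\log x\le x-1$ first to $x=g\,\E\phi/\phi$ and then to $x=\phi/\E\phi$. With Corollary \ref{cor:fiber}(1), this gives
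\[
\E(\phi\log g)\le\E\Bigl(\phi\log\frac\phi{\E\phi}\Bigr)\le\frac{\Var\phi}{\E\phi}\le C\e T .
\]
Since $(2-H)\mu=\phi e^{-\pcan}\mcan$, we get $\int_{\cG}(2-H)\log g\,d\mu\le C\e\int T\,d\nu\le C\e$. Thus $\int U_-\,d\mu\le C\e L$. Finally, $U$ is uniformly bounded and $\int(1-e^{-U})\,d\mu=0$, so $\int U_+\,d\mu\le C\int U_-\,d\mu$.
\end{proof}

By \eqref{eq:muhat}, the measures $\mu$, $\hat\mu$ and $\mcan$ differ by $O(\e L)$ in total variation. The following corollary is analogous to the entropy estimate for cohomologous metrics in \cite[Section 4]{FL}.

\begin{corollary}\label{cor:beta}
$\|\beta\|^2\le C\e L$. In particular, $\cB=\{|\beta|>1/2\}$ has $\bar\mu(\cB)\le C\e L$.
\end{corollary}

\begin{proof}
Let $t_i\in(-1,1)$ be the eigenvalues of $\beta/2$ with respect to $\bar\omega$. Then
\[
\min(\mu,\hat\mu)\le\sqrt{\mu\hat\mu}=\prod_i\sqrt{1-t_i^2}\;\bar\mu\le(1-c|\beta|^2)\bar\mu .
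\]
The left side has mass at least $1-C\e L$.
\end{proof}

Outside $\cB$, the metrics $\oep$, $\hat\omega$ and $\bar\omega$ are uniformly equivalent. We next gain a power of $\e$ at the level of first derivatives.

\begin{proposition}\label{prop:energy}
$\|\nabla w\|^2+\int U^2d\mu\le C\e^{1+\gamma}$.
\end{proposition}

\begin{proof}
Put
\[
I=\int w\,d\hat\mu=\int w\,d(\hat\mu-\mu)=\frac1{V_\e}\sum_{j=0}^{n-1}\int dw\wedge d^cw\wedge\oep^j\wedge\hat\omega^{n-1-j}.
\]
Then $\|\nabla w\|^2+\int|\nabla w|_{\oep}^2d\mu\le CI$. Since $w$ is uniformly bounded, $I\le C\e L$. The Sobolev inequality and $|\hat\varphi-\pcan|\le C\e L^2$ give
\begin{equation}\label{eq:L2}
\int\bigl(w^2+(\varphi_\e-\pcan)^2+U^2\bigr)d\mu\le C\e L .
\end{equation}

\emph{Step 1: an upper bound for the potential.} There is a fixed function $\phi_\theta\le0$ on $Y^\circ$ with
\[
C_1\chi_Y+\ddc\phi_\theta\ge(d+1)\theta .
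\]
To see this, let $\pi:\tilde Y\to Y$ be a projective resolution that is an isomorphism over $Y^\circ$. Pushing $\omega^{d+1}/V_F$ forward from a resolution of the graph of $X\dashrightarrow\tilde Y$, we extend $(d+1)\theta$ to a closed positive current $\tilde\theta$ on $\tilde Y$. The class $[\pi^*\chi_Y]$ is big. So for large $C_1$, the class $C_1[\pi^*\chi_Y]-[\tilde\theta]$ contains a closed positive current $S$. Now write $S+\tilde\theta=C_1\pi^*\chi_Y+\ddc\phi_\theta$. Note that $\phi_\theta$ extends to a $C_1\chi$-psh function on $X$.

Let $\underline\varphi=V_F^{-1}f_*(\varphi_\e\omega^d)$. Pushing forward $\oep\wedge\omega^d\ge0$ gives $\chi_Y+(d+1)\e\theta+\ddc\underline\varphi\ge0$. Hence
\[
u=\underline\varphi+\e\phi_\theta-(1+C_1\e)\pcan
\]
is bounded above and satisfies $\Dcan u\ge-2m$. By Lemma \ref{lem:skoda} applied to $\varphi_\e/\e$, both $\underline\varphi$ and $\E\varphi_\e$ are within $C\e T$ of $\sup_{X_y}\varphi_\e$. So \eqref{eq:L2} gives $\|u_+\|_{L^2(\nu)}\le C\sqrt{\e L}$, and \eqref{eq:moser} gives $u\le C\e^\gamma$. Therefore
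\begin{equation}\label{eq:upper}
\varphi_\e-\pcan\le C\e^\gamma+\e\cT,\qquad\cT:=CT-\phi_\theta\ge0 .
\end{equation}
Here $-\cT$ is a quasi-psh function on $X$ that does not depend on $\e$.

\emph{Step 2: the density.} We have
\[
\Delta(-U)\ge\underline R,\qquad\Delta(F-\varphi_\e)=-\underline R-n+\e\tr_{\oep}\omega\ge-n .
\]
By \eqref{eq:L2} and \eqref{eq:moser}, both $-U$ and $F-\varphi_\e$ are at most $C\e^\gamma$. With \eqref{eq:upper}, this gives $|U|\le C\e^\gamma+\e\cT$. By Proposition \ref{prop:L1} and \eqref{eq:L2},
\[
\int U^2d\mu\le C\e^\gamma\|U\|_{L^1(\mu)}+\e\|\cT\|_{L^2(\mu)}\|U\|_{L^2(\mu)}\le C\e^{1+\gamma},
\]
after decreasing $\gamma$.

\emph{Step 3: the energy.} By \eqref{eq:muhat},
\[
I\le C\Bigl|\int w\,d\mcan\Bigr|+\e\int w\,d\Lambda+C\e^2L^2 .
\]
Since $\int w\,d\mcan=\int w(1-e^U)\,d\mcan$, the first term is $O(\e^{1+\gamma})$ by \eqref{eq:L2} and Step 2. By \eqref{eq:upper}, $w\le C\e^\gamma+\e\cT$. The local potentials of $\sigma$ and $\Theta$ are bounded by $C$ and $CL^2$, respectively. The Chern--Levine--Nirenberg inequality \cite[Chapter III]{De} thus gives $\int\cT\,d\Lambda\le CL^{2d+2}$. As $\Lambda$ has mass at most $CL$, the second term is also at most $C\e^{1+\gamma}$.
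\end{proof}

\section{The first-order expansion away from singular fibers}\label{sec:expansion}

We begin by comparing the linear theory of $\oep$ with that of the base.

\begin{lemma}\label{lem:compare}
Let $h\in C^\infty(Y^\circ)$ satisfy $|h|+|\nabla h|_{\ocan}+|\Dcan h|\le1$.
\begin{enumerate}
\item If $u$ is bounded on $X^\circ$ and $\|\nabla u\|<\infty$, then
\[
\Bigl|\int\langle\nabla u,\nabla h\rangle_{\oep}d\mu+\int u\,\Dcan h\,d\mcan\Bigr|\le C\sqrt{\e L}\,\|\nabla u\|+C\e^2\|u\|_\infty .
\]
\item If $(1-\Delta)H=(1-\Dcan)h$ on $X$, then $u=H-h$ satisfies
\[
\|\nabla u\|^2+\int u^2d\mu\le C\e L .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $dh\wedge d^ch\le\sigma$, we have $|\nabla h|\le C$. The first integral equals $nV_\e^{-1}\int du\wedge d^ch\wedge\oep^{n-1}$. Replacing $\oep$ by $\hat\omega$ changes it by at most $C\|\nabla u\|\,\|\beta\|\le C\sqrt{\e L}\,\|\nabla u\|$.

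Now expand $\hat\omega^{n-1}=(\sigma'+\e\Theta)^{n-1}$. Terms with fewer than $d$ factors $\e\Theta$ contribute nothing, because $d^ch\wedge\sigma^m=0$. If a term $P$ has more than $d$ such factors, then Cauchy--Schwarz and \eqref{eq:mass} give
\[
\frac1{V_\e}\Bigl|\int du\wedge d^ch\wedge P\Bigr|\le C\|\nabla u\|\Bigl(\frac1{V_\e}\int\sigma\wedge P\Bigr)^{1/2}\le C\sqrt{\e L}\,\|\nabla u\| .
\]
Up to an error $O(\e L)\|\nabla u\|$, the remaining term is
\[
\frac m{V_FV_Y}\int du\wedge d^ch\wedge\sigma^{m-1}\wedge\Theta^d=-\int u\,\Dcan h\,d\mu_\Theta .
\]
It remains to use $\mu_\Theta=\mcan+O(\e^2)$.

(2) The maximum principle and Lemma \ref{lem:gradient} give $|u|+|\nabla u|\le C$. Test the equation for $H$ with $u$. By (1) and Proposition \ref{prop:L1},
\[
\int(|\nabla u|_{\oep}^2+u^2)\,d\mu=-\int\bigl(u\,\Dcan h+\langle\nabla u,\nabla h\rangle_{\oep}\bigr)d\mu\le C\sqrt{\e L}\,\|\nabla u\|+C\e L .
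\]
Also, $\|\nabla u\|^2\le C\int|\nabla u|_{\oep}^2d\mu+C\bar\mu(\cB)$. These two inequalities and Corollary \ref{cor:beta} imply (2).
\end{proof}

The next lemma handles the nonlinear terms.

\begin{lemma}\label{lem:quadratic}
Suppose $|H|+|\nabla H|\le C$ on $X^\circ$. Let $P$ be a product of $n$ forms among $\sigma,\oep,\e\Theta,\beta$, and assume that one of the following holds:
\begin{enumerate}
\item $\beta$ occurs at least twice;
\item $\beta$ occurs once and $\e\Theta$ occurs at least $d+1$ times;
\item $\beta$ does not occur and $\e\Theta$ occurs at least $d+2$ times.
\end{enumerate}
Then $V_\e^{-1}|\int HP|\le C\e^{1+\gamma}$.
\end{lemma}

\begin{proof}
In case (3), the bound is $C\e^2L^2$ by \eqref{eq:mass}. Otherwise write $P=\beta\wedge P'$, so that $\int HP=-\int dH\wedge d^cw\wedge P'$. In case (1), this gives the bound $C\|\nabla w\|\,\|\beta\|$. In case (2), Cauchy--Schwarz gives the bound $C\|\nabla w\|(V_\e^{-1}\int\bar\omega\wedge P')^{1/2}$. By Corollary \ref{cor:beta} and \eqref{eq:mass}, both are at most $C\sqrt{\e L}\,\|\nabla w\|$. Now apply Proposition \ref{prop:energy}.
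\end{proof}

\begin{proposition}\label{prop:U}
$\|\E U\|_{L^1(\nu)}+\|\E e^U-1\|_{L^1(\nu)}\le C\e^{1+\gamma}$.
\end{proposition}

\begin{proof}
Write $\oep=\sigma'+\alpha$ with $\alpha=\e\Theta+\beta$, and put
\[
M_k=\frac1{V_\e}\binom n{d+k}(\sigma')^{m-k}\wedge\alpha^{d+k},\qquad0\le k\le m .
\]
The binomial formula gives
\[
\mu=\sum_kM_k,\qquad(\tr_{\oep}\sigma')\,\mu=\sum_k(m-k)M_k,\qquad M_0=\frac{(1-\e A)^m}{b_\e}\,g\,\mcan .
\]
We use the first identity to eliminate $M_1$ from the second. Then \eqref{eq:csck} becomes
\begin{equation}\label{eq:identity}
-(\Delta U)\,\mu=c_1g\,\mcan-c_2\,\mu-\frac1{1-\e A}\sum_{k\ge2}(k-1)M_k,
\end{equation}
with constants $c_1,c_2=1+O(\e L)$. For $k\ge2$, Lemma \ref{lem:quadratic} applies to every term in the expansion of $M_k$. Integrating \eqref{eq:identity}, we find in particular that $c_1-c_2=O(\e^{1+\gamma})$.

Let $\zeta\in C^\infty(Y^\circ)$ with $|\zeta|\le1$. Solve $(1-\Delta)H=\zeta$ on $X$ and $(1-\Dcan)h=\zeta$ on $Y$. By Lemma \ref{lem:gradient}, $|H|+|\nabla H|\le C$. Testing \eqref{eq:identity} with $H$ gives
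\begin{align*}
\int\zeta U\,d\mu&=\int H(U-\Delta U)\,d\mu\\
&=\int H\bigl(Ue^U-c_1(e^U-1)\bigr)d\mcan+c_1\int H(g-1)\,d\mcan+O(\e^{1+\gamma}).
\end{align*}
The first integrand on the last line is $O(U^2+\e L|U|)$. Its integral is $O(\e^{1+\gamma})$ by Propositions \ref{prop:L1} and \ref{prop:energy}.

Since $\E g=1$, we may replace $H$ by $u=H-h$ in the second integral. Moreover,
\[
g\,\mcan-\mu_\Theta=\frac{\sigma^m\wedge(\oep^d-\hat\omega^d)}{\e^dV_FV_Y}=\frac{\ddc w\wedge\sigma^m}{\e^dV_FV_Y}\wedge\sum_{j=0}^{d-1}\oep^j\wedge\hat\omega^{d-1-j}.
\]
Integrating by parts, and using \eqref{eq:baselip} and Lemma \ref{lem:compare}(2), we get
\[
\Bigl|\int u(g-1)\,d\mcan\Bigr|\le C\|\nabla u\|\,\|\nabla w\|+C\e^2\le C\e^{1+\gamma}.
\]
As $\zeta$ is arbitrary, $\|\E(Ue^U)\|_{L^1(\nu)}\le C\e^{1+\gamma}$. Both $U$ and $e^U-1$ differ from $Ue^U$ by $O(U^2)$, so the proposition follows.
\end{proof}

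\begin{proposition}\label{prop:expansion}
There are constants $c_\e$ such that
\[
\|\varphi_\e-\pcan-\e(\rho+\psi)-c_\e\|_{L^1(X,\Omega)}\le C\e^{1+\gamma}.
\]
\end{proposition}

\begin{proof}
Let $\zeta\in C^\infty(Y^\circ)$ have mean zero and $|\zeta|\le1$. Put $h=\mathsf G\zeta$. We compute $\int h\,d(\mu-\hat\mu)$ in two ways.

First, $\oep^n-\hat\omega^n$ equals $n\beta\wedge\oep^{n-1}$ plus terms containing $\beta^2$. By \eqref{eq:baselip}, Lemma \ref{lem:quadratic}, Lemma \ref{lem:compare}(1) and Proposition \ref{prop:energy},
\[
\int h\,d(\mu-\hat\mu)=-\int\langle\nabla w,\nabla h\rangle_{\oep}d\mu+O(\e^{1+\gamma})=\int\zeta w\,d\mcan+O(\e^{1+\gamma}).
\]
Second, by Proposition \ref{prop:U}, \eqref{eq:muhat}, \eqref{eq:Lambda} and \eqref{eq:psi},
\begin{align*}
\int h\,d(\mu-\hat\mu)&=\e\int h\,(a-\tr_{\ocan}\theta-\Dcan\phi_\Theta)\,d\nu+O(\e^{1+\gamma})\\
&=\e\int\zeta(\psi-\phi_\Theta)\,d\nu+O(\e^{1+\gamma}).
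\end{align*}

Put $r=\varphi_\e-\pcan-\e(\rho+\psi)$. On $\cG$ we have $\varrho=\rho+E_y(\varrho)$, and hence $r=w+\e(\phi_\Theta-\psi)$. Off $\cG$, the two sides of this identity differ by $O(T)$. So the two computations and \eqref{eq:good} give $|\int\zeta\,\E r\,d\nu|\le C\e^{1+\gamma}$. By duality, $\E r$ is within $C\e^{1+\gamma}$ of a constant $c_\e$ in $L^1(\nu)$.

It remains to estimate $r-\E r$ when $d>0$. It equals $w-\E w$ on $\cG$ and is $O(T)$ elsewhere. By \eqref{eq:fiber},
\[
\int_{\cG}(w-\E w)^2d\mcan\le CL\int dw\wedge d^cw\wedge\sigma^m\wedge\Theta^{d-1}\le C\e L\,\|\nabla w\|^2 .
\]
This is $O(\e^{2+\gamma})$ by Proposition \ref{prop:energy}. Cauchy--Schwarz and \eqref{eq:good} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
Keep the notation $r$, so that
\[
\oep=\sigma+\e\,\Xi+\ddc r,\qquad\Ric(\oep)+\sigma=-\ddc U .
\]
By Theorem \ref{thm:JS}, the functions $r-c_\e$ and $U$ are locally bounded in every $C^l$. By the same theorem, $r-\E r$ and $U-\E U$ are locally $O(\e^2)$ in every $C^l$. Propositions \ref{prop:U} and \ref{prop:expansion} then show that $r-c_\e$ and $U$ are locally $O(\e^{1+\gamma})$ in $L^1$. Given $k$, interpolate between $L^1$ and $C^l$ with $l$ large. This shows that both functions are locally $O(\e^{1+\gamma/2})$ in $C^{k+2}$, which proves (1).

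For (2), write
\[
\oep-\sigma-\e\osrf=\ddc(\e\psi+\E r)+\ddc(r-\E r).
\]
On $K$, the first term is the pullback of a form of size $O(\e)$. The second has size $O(\e^2)$ with respect to $\omega$, and hence $O(\e)$ with respect to $\e\omega$.
\end{proof}

\section{The rate of Gromov--Hausdorff convergence}

Part (1) of the next lemma is a quantitative $L^2$ version of the lifting lemma in \cite[Section 8]{FL}. Part (2) goes in the opposite direction, and takes the place of a construction of short paths.

\begin{lemma}\label{lem:lip}
\leavevmode
\begin{enumerate}
\item For every $1$-Lipschitz function $v$ on $(Y,\dcan)$, there is a function $H$ on $(X,\oep)$ with $\Lip(H)\le1+C\e^\gamma$ and $\|H-v\|_{L^2(\mu)}\le C\e^\gamma$.
\item For every $1$-Lipschitz function $H$ on $(X,\oep)$, there is a function $v$ on $(Y,\dcan)$ with $\Lip(v)\le1+C\e^\gamma$ and $\|H-v\|_{L^2(\mu)}\le C\e^\gamma$.
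\end{enumerate}
\end{lemma}

\begin{proof}
The diameters are bounded, so we may assume that the given function is bounded by $C$. Let $0<t\le1$.

(1) Put $h=P_tv$. By \eqref{eq:heat} and the spectral theorem,
\[
|\nabla h|_{\ocan}^2\le e^{Ct},\qquad\|h-v\|_{L^2(\nu)}\le C\sqrt t,\qquad|h|+|\Dcan h|\le M:=Ct^{-m-1}.
\]
Solve $(1-\Delta)H=(1-\Dcan)h$ and put $u=H-h$. Lemmas \ref{lem:gradient} and \ref{lem:compare}(2) give
\[
|\nabla H|_{\oep}\le CM,\qquad\|\nabla u\|^2+\int u^2d\mu\le CM^2\e L .
\]
Put $s=e^{Ct}/(1-\e A)$, so that $dh\wedge d^ch\le s\hat\omega$. Outside $\cB$,
\[
z:=(|\nabla H|_{\oep}^2-s)_+\le C\bigl(|\beta|+|\nabla u|+|\nabla u|^2\bigr).
\]
On $\cB$ we have $z\le CM^2$. Since $\mu\le2^n\bar\mu$, Corollary \ref{cor:beta} gives $\int z\,d\mu\le CM^2\sqrt{\e L}$. Lemma \ref{lem:gradient}, applied to $H/(CM)$, now gives $\|z\|_\infty\le CM^2\e^\gamma$. Choosing $t$ to be a sufficiently small power of $\e$ proves (1).

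(2) By approximation we may assume that $H$ is smooth. Put
\[
\underline H=V_F^{-1}f_*(H\Theta^d),\qquad S=V_F^{-1}f_*(\oep\wedge\Theta^d).
\]
For $\xi\in T^{1,0}_yY^\circ$, let $\tilde\xi$ be its lift that is $\Theta$-orthogonal to the fiber. Since $\Theta$ is closed and semipositive,
\[
\xi(\underline H)=\frac1{V_F}\int_{X_y}\tilde\xi(H)\,\Theta^d,\qquad S(\xi,\bar\xi)\ge\frac1{V_F}\int_{X_y}|\tilde\xi|_{\oep}^2\Theta^d .
\]
Cauchy--Schwarz gives $d\underline H\wedge d^c\underline H\le S$. Since $\oep\le\sigma+\e\Theta+|\beta|\bar\omega$, it follows that
\[
|\nabla\underline H|_{\ocan}^2\le1+\tr_{\ocan}S',\qquad S':=V_F^{-1}f_*\bigl((\e\Theta+|\beta|\bar\omega)\wedge\Theta^d\bigr).
\]
By \eqref{eq:mass} and Corollary \ref{cor:beta},
\[
\int\tr_{\ocan}S'\,d\nu\le C\e L+C\int|\beta|\,d\bar\mu\le C\sqrt{\e L}.
\]
By \eqref{eq:heat}, the function $v=P_t\underline H$ therefore satisfies
\[
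\Lip(v)^2\le e^{Ct}\bigl(1+Ct^{-m}\sqrt{\e L}\bigr),\qquad\|v-\underline H\|_{L^2(\nu)}\le C\sqrt t .
\]
On $\cG$ we have $\underline H=\E H$. So Corollary \ref{cor:fiber}(1) and \eqref{eq:good} give $\|H-\underline H\|_{L^2(\mu)}^2\le C\e$. Again we take $t$ to be a small power of $\e$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
Fix the exponent $\gamma$ of Lemma \ref{lem:lip}. There is $p=p(n)$ such that, in both spaces, balls of radius $\delta\le1$ have measure at least $c\delta^p$. Put $\delta=\e^{\gamma/(p+2)}$. Choose $\delta$-nets $\{y_i\}\subset Y$ and $\{x_j\}\subset X$ with at most $C\delta^{-p}$ points each.

Apply Lemma \ref{lem:lip}(1) to $v_i=\dcan(y_i,\cdot)$, and Lemma \ref{lem:lip}(2) to $H'_j=d_{\oep}(x_j,\cdot)$. Call the resulting functions $H_i$ and $v'_j$. Let $\mathcal A\subset X^\circ$ be the set where
\[
|H_i-v_i|\le\delta\quad\text{and}\quad|H'_j-v'_j|\le\delta\qquad\text{for all }i,j .
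\]
Chebyshev's inequality gives
\[
\mu(X\setminus\mathcal A)\le C\delta^{-p-2}\e^{2\gamma}=C\delta^{p+2}.
\]
For small $\e$, it follows that $\mathcal A$ is $\delta$-dense in $X$. Since $f_*\mu\ge c\nu$, the set $f(\mathcal A)$ is likewise $\delta$-dense in $Y$.

Let $x,x'\in\mathcal A$, and choose $y_i$ within $\delta$ of $f(x)$. Then
\begin{align*}
\dcan(f(x),f(x'))&\le v_i(f(x'))-v_i(f(x))+2\delta\\
&\le H_i(x')-H_i(x)+4\delta\le(1+C\e^\gamma)\,d_{\oep}(x,x')+4\delta .
\end{align*}
The same argument with $H'_j$ and $v'_j$ gives
\[
d_{\oep}(x,x')\le(1+C\e^\gamma)\,\dcan(f(x),f(x'))+4\delta .
\]
The diameters are bounded, so $f|_{\mathcal A}$ changes distances by at most $C\delta$. Hence the Gromov--Hausdorff distance is at most $C\delta$. This proves (3), after decreasing $\gamma$.
\end{proof}

\end{document}
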